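\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wl}[1]{\langle #1\rangle}

\begin{document}

\title{Decay of almost periodic and ergodic oscillations for bounded subsonic
solutions of the 1-D full compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large-time behavior of a viscous, heat-conducting polytropic gas
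whose initial data oscillate at the far field and are only assumed to have mean
values there. Almost periodic data with arbitrary frequencies and stationary
ergodic data are included. We prove that every bounded subsonic solution with
small mean relative entropy converges in mean square to the equilibrium with the
same mean volume, momentum and energy. At low Mach number the oscillations of
density and temperature may be arbitrarily large. If the two far fields are
joined by a contact discontinuity and rarefaction waves of any strength, the
solution converges to this Riemann solution. We also show that, for bounded flows
of low Mach number, the vanishing dissipation limit is strongly compact as soon as
the entropy is. The bounds on the solution are hypotheses. The full system has too
few entropies for the usual compensated compactness argument. We replace it by a
minimum principle for a potential of the conserved quantities, which bounds the
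mean pressure of a shock-free flow from above, and the virial identity, which
bounds it from below.
\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, a viscous and heat-conducting gas on the line is
governed by
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\ep\mu\big(\frac{u_x}{v}\big)_x,
\qquad\qquad\qquad x\in\R,\ t>0,\\
E_t+(pu)_x=\ep\big(\kappa\frac{\theta_x}{v}+\mu\frac{uu_x}{v}\big)_x .
\end{cases}
\end{equation}
The unknown $U=(v,u,\theta)\in\mathcal O:=(0,\infty)\times\R\times(0,\infty)$
consists of the specific volume, the velocity and the temperature. The constants
$\mu,\kappa$ are positive, and $\ep=1$ unless a vanishing dissipation limit is
being taken. The gas is polytropic:
$$p=\frac{R\theta}{v},\qquad e=\frac{R\theta}{\gamma-1},\qquad
E=e+\frac{u^2}{2},\qquad s=\ln(pv^\gamma).$$
Here $R>0$, and $s$ is the entropy in units of the specific heat. We write
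$W=(v,u,E)$ and assume $1<\gamma\le2$, which contains the physical range. For
$\ep=0$ we get the Euler system
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(pu)_x=0 .
\end{equation}

We ask whether oscillations that fill the whole line die out. For periodic
oscillations this is a classical subject. Lax \cite{Lax} and Glimm-Lax \cite{GL}
proved decay to the average for convex scalar laws and for genuinely nonlinear
$2\times2$ systems. Small periodic solutions of \eqref{NS} decay exponentially,
see \cite{YY}. The composite of a viscous contact wave and rarefaction waves is
stable under $H^1$ perturbations by Huang-Li-Matsumura \cite{HLM}, and under small
periodic ones by Liu-Wang-Xu \cite{LWX}. For the isentropic system, Chang-Zhao
\cite{CZ} recently treated shocks with particular quasi-periodic far fields of
high frequency.

The frequencies of a general almost periodic function may accumulate at zero at an
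arbitrary rate. There is then no Poincar\'e inequality, and the long waves are
essentially inviscid. Chen-Frid \cite{CF} showed that the decay of bounded periodic
solutions follows from the compactness of their hyperbolic rescalings. Frid
\cite{Frid} extended this approach to almost periodic solutions, under a
restriction on the growth of their inclusion intervals, and Panov \cite{Panov}
removed the restriction for scalar laws. For genuinely nonlinear $2\times2$
systems, the compactness of bounded sequences is due to DiPerna \cite{DiP}, and
Talamini \cite{Tal} has proved that bounded solutions which conserve all entropies
and have constant weak initial data are constant. These results for systems rest on
a large family of entropies. For the three equations of mass, momentum and energy,
Chen-Dafermos \cite{CD} obtained compactness of velocity and pressure, assuming
uniform bounds on both, for a special class of constitutive laws. That class does
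not contain the polytropic gas. To our knowledge, neither the decay of general
almost periodic solutions of \eqref{NS} nor the corresponding compactness was
known, even for solutions assumed to stay uniformly close to a constant.

The obstruction is the entropy field. An entropy pair of the isentropic system
acquires in \eqref{Euler} a production term $g(U)s_x$, which is not controlled by
the smallness of $s$. This term describes a real effect. Sound waves interact
resonantly through entropy waves \cite{MR}, and in this way they can avoid shock
formation altogether \cite{Pego,TY}. Heat conduction removes, by time $t$, only the
entropy waves shorter than $\sqrt t$, whereas sound has travelled a distance of
order $t$.

In this paper we prove decay to the mean for bounded subsonic solutions of
\eqref{NS}, with no condition on the frequencies. The proof uses only the physical
balance laws. If decay fails, we find large space-time boxes in which the
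dissipation is negligible, the entropy is almost constant, and the sound waves
carry a mean energy $a>0$. We then estimate in two ways the mean pressure that
these waves exert. In suitable units, the virial identity shows that it is at least
$\frac{2\gamma}{3}a-O(a^2)$. Next we follow the minimum of the potential of a
well-chosen combination of volume, momentum and energy. Since there are no shocks,
this combination equals its mean at the minimum point. This restricts its flux and
gives the upper bound $ka+O(a^2)$ with $k<\frac{2\gamma}{3}$. Hence $a=0$.

The passage from decay to a rescaled problem is taken from \cite{CF}, and the use of
a potential for a scalar law goes back to Hopf and Lax, see \cite{Lax}. Bounding an
entropy flux on a level set of a relative entropy is familiar from the contraction
theory of shocks \cite{LV,KV}. The new points are the minimum principle for the full
system and its combination with the virial identity.

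Section 2 defines the mean states and gives the main results. Section 3 collects
four preliminary lemmas. We prove the decay theorem in Section 4 and the two other
theorems in Section 5.

\section{Mean states and main results}

\subsection{Mean states and wave pattern}

{\bf Mean states.} Put $A_hg(x)=\frac1h\int_x^{x+h}g(y)\,dy$. A bounded function
$g$ \emph{has mean $g_+$ at $+\infty$} if
\begin{equation}\label{mean}
\lim_{h\to\infty}\limsup_{L\to\infty}\frac1L\int_0^L|A_hg-g_+|\,dx=0 .
\end{equation}
We say that initial data $U_0$, with values in a compact subset of $\mathcal O$, are
\emph{homogeneous at $+\infty$} if $v_0,u_0,E_0,s_0$ have means
$v_+,u_+,E_+,\sigma_+$. This holds for all almost periodic data in the sense of Bohr
or Besicovitch. By the ergodic theorem it holds for almost every sample of a
stationary ergodic field. It is not affected by perturbations that tend to zero at
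infinity.

The set $\{v>0,\ E>u^2/2\}$ is convex, so $W_+=(v_+,u_+,E_+)$ determines a state
$U_+=(v_+,u_+,\theta_+)\in\mathcal O$, the \emph{mean state}. We denote its internal
energy, entropy and sound speed by $e_+$, $s_+$ and $c_+=\sqrt{\gamma R\theta_+}$.
Since $s$ is a concave function of $W$, we have $\sigma_+\le s_+$. The corresponding
objects at $-\infty$ carry the index $-$.

\medskip
{\bf Wave pattern.} Let $U^r(x/t)$ be the solution of the Riemann problem for
\eqref{Euler} with left state $U_-$ and right state $U_+$. We call it
\emph{shock-free} if it contains no vacuum and consists of a 1-rarefaction wave, a
contact discontinuity at $x=0$ and a 3-rarefaction wave, any of which may be absent.
In this case $U^r(\xi)$ is Lipschitz on each side of $\xi=0$, and it is constant on
$[-\lambda,0)$ and on $(0,\lambda]$ for some $\lambda>0$. Its pressure and velocity
are continuous, and its velocity is nondecreasing.

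\subsection{Main results}

By a \emph{bounded solution} we mean a $C^2$ solution of \eqref{NS} that takes its
values in a compact set $K\subset\mathcal O$ and has $v_x(\cdot,0)$ bounded. The set
$K$ is arbitrary. The constant $\delta_0\in(0,1)$ below depends only on $\gamma$.

\medskip
\noindent$(H_+)$ The data are homogeneous at $+\infty$. Moreover, there are $t_*\ge0$
and a nondecreasing function $x_*:[t_*,\infty)\to\R$ such that one of the following
holds in the far field $\{t\ge t_*,\ x\ge x_*(t)\}$:
\begin{itemize}
\item[(a)] $s_+-\sigma_+\le\delta_0$, and at each point $|u-u_+|\le c_+$ or
$v\le\frac52v_+$;
\item[(b)] $|u-u_+|\le\delta_0c_+$ at each point.
\end{itemize}
Condition $(H_-)$ is the mirror image of $(H_+)$.

\begin{Thm}\label{thm1}
For $1<\gamma\le2$ there exists $\delta_0>0$ such that every global bounded solution
of \eqref{NS} satisfying $(H_+)$ obeys
\begin{equation}\label{decay}
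\lim_{t\to\infty}\limsup_{L\to\infty}\frac1L\int_0^L|U(x,t)-U_+|^2\,dx=0 .
\end{equation}
The same holds at $-\infty$ under $(H_-)$.
\end{Thm}

\begin{Thm}\label{thm2}
Let $U$ be a global bounded solution satisfying $(H_+)$ and $(H_-)$. If $U^r$ is
shock-free, with waves of any strength, then for every $N>0$,
\begin{equation}\label{riem}
\lim_{t\to\infty}\frac1t\int_{|x|\le Nt}\Big|U(x,t)-U^r\Big(\frac xt\Big)\Big|^2dx=0 .
\end{equation}
\end{Thm}

\begin{Thm}\label{thm3}
Let $U^\ep$, $\ep\to0$, be bounded solutions of \eqref{NS} on $\R\times[0,T]$ with
values in one compact set $K$, and let $\ep v^\ep_x(\cdot,0)$ be uniformly bounded.
Suppose that all $u^\ep$ take values in one interval of length
$\delta_0\min_K\sqrt{\gamma R\theta}$. If $s^\ep$ converges in $L^1_{loc}$, then a
subsequence of $U^\ep$ converges in $L^1_{loc}$ to a weak solution of \eqref{Euler}
with $s_t\ge0$.
\end{Thm}

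\begin{Rem}
The number $e_+(s_+-\sigma_+)$ is the mean relative entropy of the data, which is
comparable to the mean of $|U_0-U_+|^2$. Thus, for data that are small in mean
square, a bounded solution can fail to decay only if it keeps producing states that
are supersonic and at the same time have less than $2/5$ of the mean density. Under
(b), the oscillations of $v$ and $\theta$ may be arbitrarily large. No derivative has
to be small in either case.
\end{Rem}

\begin{Rem}
We do not derive the uniform bounds, or the pointwise conditions in $(H_\pm)$, from
the data. As in \cite{DiP,CD,CF}, the theorems concern solutions that obey such
bounds. For periodic far fields, \cite{LWX} constructs the solution and proves
uniform convergence when the waves and the perturbation are small. Theorem
\ref{thm2} allows much more general data, but it assumes the bounds and gives
convergence in the mean.
\end{Rem}

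\section{Preliminaries}

Constants $C$ may depend on $K$, on the coefficients and on
$\sup\ep|v_x(\cdot,0)|$, but not on $\ep\in(0,1]$. From \eqref{NS},
\begin{equation}\label{ent}
s_t=J_x+D,\qquad J=\frac{\ep\kappa\theta_x}{ve},\qquad
D=\frac{\ep}{ve}\Big(\mu u_x^2+\kappa\frac{\theta_x^2}{\theta}\Big).
\end{equation}
The first lemma is a local form of the estimate of Kanel' \cite{Kanel} and
Kazhikhov-Shelukhin \cite{KS}.

\begin{Lem}\label{lemD}
For a bounded solution, any $T>0$ and any interval $I$,
\begin{equation}\label{diss}
\ep\int_0^T\!\!\int_I|U_x|^2\,dxdt\le C\big(|I|+\sqrt{\ep T}\big),
\end{equation}
with $C$ independent of $T$ and $I$.
\end{Lem}

\begin{proof}
The function $\psi=\ep\mu v_x/v$ satisfies $\psi_t=\ep\mu(u_x/v)_x=u_t+p_x$. Hence,
for a large constant $\Lambda$,
$$\Big(\frac{\psi^2}{2}-u\psi-\Lambda s\Big)_t+\Big(\ep\mu\frac{uu_x}{v}+\Lambda J\Big)_x
=\ep\mu\frac{v_x(R\theta_x-pv_x)}{v^2}+\ep\mu\frac{u_x^2}{v}-\Lambda D
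\le-\frac{\ep}{C}|U_x|^2 .$$
The density on the left is bounded below, and it is bounded at $t=0$. The flux is
$O(\ep|U_x|)$. Let $\ell=|I|+\sqrt{\ep T}$. Take a cutoff $\chi$ that equals $1$ on
$I$, vanishes at distance $\ell$ from $I$, and has $|\chi'|\le2/\ell$. Multiplying by
$\chi^2$ and using Young's inequality, we bound the left side of \eqref{diss} by
$C(\ell+\ep T/\ell)\le C\ell$.
\end{proof}

The relative entropy is
\begin{equation}\label{defH}
\HH(U|\hat U)=E-\hat E-\hat u(u-\hat u)+\hat p(v-\hat v)-\hat e(s-\hat s).
\end{equation}
With $\Phi(z)=z-1-\ln z$, it equals
$\frac12(u-\hat u)^2+\hat e\,\Phi(\theta/\hat\theta)+R\hat\theta\,\Phi(v/\hat v)$, so
it is comparable to $|U-\hat U|^2$ on compact sets. The next computation is standard;
see \cite{Daf} for the method and \cite{HLM,LWX} for this form.

\begin{Lem}\label{lemH}
Let $U$ be a bounded solution. Let $\hat U$ be a Lipschitz solution of \eqref{Euler}
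with values in a compact subset of $\mathcal O$ and with $\hat u_x\ge0$. Then
\begin{equation}\label{rel}
\HH(U|\hat U)_t+\big((p-\hat p)(u-\hat u)-r\big)_x\le C\ep|\hat U_x||U_x|,
\qquad |r|\le C\ep|U_x| .
\end{equation}
\end{Lem}

\begin{proof}
We have $\hat s_t=0$, $\hat e_t=-\hat p\hat u_x$ and
$\hat p_t=-\gamma\hat p\hat u_x/\hat v$. Take
$r=\frac{\ep}{v}\big(\mu(u-\hat u)u_x+\kappa(1-\hat\theta/\theta)\theta_x\big)$. By
\eqref{NS} and \eqref{ent}, the left side of \eqref{rel} equals
$$-\hat p\hat u_x\Big(\Phi\Big(\frac p{\hat p}\Big)+\gamma\Phi\Big(\frac v{\hat v}\Big)\Big)
-\hat eD+\frac{\ep}{v}\Big(\mu\hat u_xu_x+\kappa\frac{\hat\theta_x\theta_x}{\theta}\Big).$$
The first two terms are nonpositive.
\end{proof}

Given $L_j\to\infty$ and a free ultrafilter on $\mathbb N$, we define
\begin{equation}\label{defM}
\M g=\lim_j\frac1{L_j}\int_0^{L_j}g\,dx\qquad
\text{whenever }\ \sup_x\int_x^{x+1}|g|\,dy<\infty ,
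\end{equation}
the limit being taken along the ultrafilter. The functional $\M$ is linear and
positive, $\M1=1$, and $\M g$ depends only on the values of $g$ near $+\infty$.
Moreover, $\M(\nu*g)=\M g$ for every compactly supported probability measure $\nu$.
We need the following version of the mean ergodic theorem.

\begin{Lem}\label{lemM}
If $g$ is bounded, then $\sup_{y\in\R}\M|A_hg(\cdot+y)-A_hg|\to0$ as $h\to\infty$.
\end{Lem}

\begin{proof}
Put $\|f\|=(\M f^2)^{1/2}$. The set $\mathcal C$ of all functions $\nu*g$, with $\nu$
as above, is convex and translation invariant, and it contains $A_hg$. Let
$m=\inf_{\mathcal C}\|\cdot\|$. For $f\in\mathcal C$ we have $\|A_hf\|\le\|f\|$, and
$A_hf-A_hg\to0$ uniformly. Therefore $\|A_hg\|\to m$. The parallelogram law gives
$\|A_hg(\cdot+y)-A_hg\|^2\le4(\|A_hg\|^2-m^2)$ for every $y$.
\end{proof}

In the rest of this section $p=v^{-\gamma}$. Define
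$$Q(v)=\int_1^v(1-p)\,dv,\qquad P(v)=p-1+\gamma(v-1),\qquad B(v)=(1-p)(v-1).$$
Then $Q\ge0$ and $B=P-(\gamma-1)Q$. Also $P\ge\gamma Q$, because
$(P-\gamma Q)'=\gamma p(v-1)/v$. Consequently,
\begin{equation}\label{PQB}
Q\le B,\qquad \frac B2+Q=\frac P2+\frac{3-\gamma}{2}Q\le\frac{3}{2\gamma}P .
\end{equation}
For $k>0$ and $y\in\R$ we set
\begin{equation}\label{FG}
G=\gamma y-\gamma(v-1)+k\Big(\frac{\gamma y^2}{2}+Q(v)\Big),\qquad
F=(p-1)(1+ky)+\gamma y .
\end{equation}

\begin{Lem}\label{lemA}
There are $k\in(0,\frac{2\gamma}3)$, $a_0>0$ and $C_0>0$, depending only on
$\gamma\in(1,2]$, with the following property. If $0\le a\le a_0$, $G(v,y)\le ka$,
and either $y\le\sqrt{1+(\gamma-1)a}$ or $v\le\frac52$, then
$$F(v,y)\le ka+C_0a^2 .$$
\end{Lem}

\begin{proof}
Let $v_1=\exp(1)$. We fix $k<\frac{2\gamma}{3}$ such that
\begin{equation}\label{k}
4k>\gamma+1,\qquad(\gamma-k)(v_1-1)+k<\gamma\Big(1+\frac k2\Big),\qquad
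(1+k)v_1^{-\gamma}<1+k-\gamma .
\end{equation}
By continuity it suffices to check these at $k=\frac{2\gamma}3$. The first is clear,
and the second reads $v_1+1<3+\gamma$. The third reads
$(3+2\gamma)\exp(-\gamma)<3-\gamma$. It holds at $\gamma=1$ and at $\gamma=2$, and its
left side is convex on $[1,2]$.

Put $\beta=\gamma/k-1>0$, $\Pi=p+\beta$ and $z=1+ky$. Then
$$F=\Pi z-(1+\beta),\qquad G_v=-k\Pi,\qquad G_y=\gamma z .$$

\emph{Step 1: if $G\le0$ and $y\ge1$, then $v>v_1>\frac52$.} Indeed, in this case
$\gamma(v-1)-kQ\ge\gamma(1+\frac k2)$, so $v>1$. For $v>1$ we have $Q\ge v-1-\ln v$.
Thus $(\gamma-k)(v-1)+k\ln v\ge\gamma(1+\frac k2)$, and the second inequality in
\eqref{k} gives $v>v_1$.

\emph{Step 2: if $G\le0$, $y\le1$ and $(v,y)\ne(1,0)$, then $F<0$.} This is obvious
for $z\le0$. For $z>0$, both $F$ and $G$ decrease strictly in $v$, and $G$ runs from
$+\infty$ to $-\infty$. It is therefore enough to consider the curve
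$\{G=0,\ z>0\}$. On it $\gamma z\,dz=k^2\Pi\,dv$, so we may use $v$ as a parameter,
and $y$ increases with $v$. Differentiation along the curve gives
$$\frac{d}{dv}(\Pi z)^2=2\Pi|p'|H,\qquad H:=\frac{k^2\Pi^2}{\gamma|p'|}-z^2,\qquad
\frac{dH}{dv}=\frac{k^2\Pi}{\gamma}\Big[\frac{\gamma+1}{\gamma}\Big(1+\frac\beta p\Big)-4\Big].$$
We have $H(1)=0$. The bracket increases with $v$, and at $v=1$ it equals
$\frac{\gamma+1}{k}-4<0$. Hence $H>0$ for $v<1$. For $v>1$, $H$ is negative at first
and changes sign at most once. So $F$ increases strictly to $F(1,0)=0$ on $v\le1$;
afterwards it decreases strictly, and then possibly increases. At the point with
$y=1$, Step 1 and the third inequality in \eqref{k} give
$F=(1+k)p-(1+k-\gamma)<0$. This proves the claim.

\emph{Step 3.} Only points with $F>0$ remain to be considered. Take a sequence of such
points that satisfy the hypotheses with $a\to0$. Along it $v$ stays away from $0$,
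because $G$ is bounded above. Where $v\le\frac52$, the bound on $G$ also bounds $y$.
Where $y\le1+o(1)$, the inequality $F>0$ gives $z>0$ and
$(1+k+o(1))p>1+k-\gamma-o(1)$, so $v$ is bounded by \eqref{k}. Thus the sequence is
precompact. Each limit point has $G\le0$, $F\ge0$ and, by Step 1, $y\le1$. By Step 2
it is $(1,0)$. Hence for small $a_0$ all relevant points are as close to $(1,0)$ as we
wish.

At $(1,0)$ the linear part of $G$ is $\gamma(y-(v-1))$. Up to cubic terms,
$$F-G=P+k\Big((p-1)y-\frac{\gamma y^2}{2}-Q\Big)
=\frac\gamma2\Big[(\gamma+1)(v-1)^2-k(y+v-1)^2\Big].$$
This quadratic form is negative on the line $y=v-1$, since $4k>\gamma+1$. So there is
$C_1$ with
\begin{equation}\label{loc}
F\le G+C_1G^2\qquad\text{near }(1,0).
\end{equation}
If $F>0$ and $|G|<1/C_1$, then \eqref{loc} forces $G>0$. As $G\le ka$, we conclude that
$F\le ka+C_1k^2a^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

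The theorem will be reduced to the following statement. It says that a flow with no
dissipation and constant entropy cannot carry sound waves whose weak limit is constant.

\begin{Prop}[Rigidity]\label{prop}
There is $\delta_0=\delta_0(\gamma)\in(0,1)$ with the following property. Let $U^n$ be
$C^2$ solutions of \eqref{NS} on $[-n,n]\times[0,1]$, with $\ep=\ep_n\to0$ and with
values in one compact set $K\subset\mathcal O$. Let $\bar U\in\mathcal O$ have entropy
$\bar s$ and sound speed $\bar c$, and let $s_*\in\R$. Assume that
\begin{itemize}
\item[(i)] $\ep_n|U^n_x|^2\to0$ in $L^1_{loc}(\R\times[0,1])$;
\item[(ii)] $W^n(\cdot,0)\to\bar W$ in distributions and $s^n(\cdot,0)\to s_*$ in
$L^1_{loc}(\R)$;
\item[(iii)] either {\rm(a)} $\bar s-s_*\le\delta_0$, and at each point
$|u^n-\bar u|\le\bar c$ or $v^n\le\frac52\bar v$; or {\rm(b)}
$|u^n-\bar u|\le\delta_0\bar c$ at each point.
\end{itemize}
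Then $s_*=\bar s$.
\end{Prop}

We begin with some normalizations. Let $p_*=\exp(s_*)\bar v^{-\gamma}$. The change of
variables
$$(x,v,u,\theta)\mapsto\Big(x\sqrt{\bar v/p_*},\ \frac v{\bar v},\
\frac{u-\bar u}{\sqrt{p_*\bar v}},\ \frac{\theta}{p_*\bar v}\Big)$$
only multiplies $\mu$, $\kappa$ and the spatial interval by constants. So we may assume
$\bar v=1$, $\bar u=0$ and $s_*=0$. Set
$$c=\sqrt\gamma,\qquad\eta=E-\frac1{\gamma-1}+v-1,\qquad a=\eta(\bar U).$$
The quantity $\eta$ is conserved, with inviscid flux $(p-1)u$. On the isentrope $s=0$
we have $p=v^{-\gamma}$ and $\eta=\frac12u^2+Q(v)$. Furthermore,
\begin{equation}\label{as}
\exp(\bar s)=1+(\gamma-1)a,\qquad\bar c^2=\gamma\big(1+(\gamma-1)a\big).
\end{equation}
We must show that $a=0$. In both cases of (iii), $U^n$ takes its values in the compact
set
$$K'=\{U\in K:\ |u|\le\bar c\ \text{ or }\ v\le\tfrac52\}.$$

By (i), $\ep_n|U^n_x|\to0$ in $L^2_{loc}$. From \eqref{ent},
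\begin{equation}\label{s2}
(s^2)_t=(2sJ)_x+O(\ep|U_x|^2).
\end{equation}
Hence (i) and (ii) imply that $s^n(\cdot,t)\to0$ in $L^2_{loc}$, uniformly for
$t\in[0,1]$. We pass to a subsequence along which $g(U^n)$ has a weak-$*$ limit
$\wl g(x,t)$ for every continuous $g$. This limit depends only on the restriction of
$g$ to $K'\cap\{s=0\}$. Define
$$X=\int_0^t\wl u\,d\tau,\qquad Y=\int_0^t\wl{p-1}\,d\tau,\qquad
Z=\int_0^t\wl{(p-1)u}\,d\tau .$$
Passing to the limit in \eqref{NS} and using (ii), we find
\begin{equation}\label{pot}
X_x=\wl v-1,\qquad Y_x=-\wl u,\qquad Z_x=a-\wl\eta .
\end{equation}
Thus $X,Y,Z$ are bounded Lipschitz functions on $\R\times[0,1]$.

Proposition \ref{prop} follows from the next two lemmas. The first one is the key step.

\begin{Lem}[Minimum principle]\label{lemmin}
Let $\alpha\in\R^3$, $w=\alpha\cdot(W-\bar W)$ and
$f=\alpha\cdot(-u,p,pu)+\mathrm{const}$. Suppose that $f\le m$ at every state of $K'$
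where $s=0$ and $w\le0$. Then
$$\int_0^t\wl f\,d\tau\le mt\qquad\text{on }\R\times[0,1].$$
\end{Lem}

\begin{proof}
Fix $\delta>0$. By compactness there is $\rho>0$ such that $f\le m+\delta$ at the states
of $K'$ where $s^2\le\rho$ and $w\le\rho$. With $\Lambda=1+\rho^{-1}\max_K|w|$, it
follows that
\begin{equation}\label{impl}
U\in K',\quad w+\Lambda s^2\le\rho\qquad\Longrightarrow\qquad f\le m+\delta .
\end{equation}

By \eqref{NS}, $w(U^n)_t+(f(U^n)+r^n)_x=0$ with $|r^n|\le C\ep_n|U^n_x|$. So the
potential
$$\varphi^n(x,t)=\int_0^xw(U^n(y,0))\,dy-\int_0^t\big(f(U^n)+r^n\big)(x,\tau)\,d\tau$$
satisfies $\varphi^n_x=w(U^n)$. Put $\varphi=-\int_0^t\wl f\,d\tau$. For each fixed
$h>0$ we have $|\varphi^n-A_h\varphi^n|\le Ch$, and $A_h\varphi^n\to A_h\varphi$ locally
uniformly. Hence $\varphi^n\to\varphi$ locally uniformly. Note that
$|\varphi|\le M:=\max_K|f|$.

Fix $N>8M/\rho$ and a cutoff $0\le\chi\le1$ that equals $1$ on $[-N-1,N+1]$ and is
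supported in $[-N-2,N+2]$. The function $\zeta^n=\int_{-\infty}^x\chi\,(s^n)^2dy$ tends
to zero uniformly. On $[-N,N]\times[0,1]$ consider the $C^1$ function
$$\Psi^n=A_{\ep_n}\big(\varphi^n+\Lambda\zeta^n\big)+\frac{\rho x^2}{4N}.$$
It converges uniformly to $\varphi+\rho x^2/(4N)$. By the choice of $N$, for large $n$
and all $t$ the minimum $\ell_n(t)$ of $\Psi^n(\cdot,t)$ over $[-N,N]$ is attained at an
interior point.

Let $d_n(t)=\ep_n\int_{|x|\le N+2}|U^n_x|^2dx$. By (i), $d_n\to0$ in $L^1(0,1)$. For
$|x|\le N$, the Cauchy-Schwarz inequality gives
$$\int_x^{x+\ep_n}|U^n_x(y,t)|\,dy\le d_n(t)^{1/2}.$$
This bounds both the oscillation of $U^n$ on $[x,x+\ep_n]$ and
$A_{\ep_n}(\ep_n|U^n_x|)$. In view of \eqref{s2}, we also have
$|A_{\ep_n}\zeta^n_t|\le C(d_n^{1/2}+d_n)$. Therefore, uniformly for $|x|\le N$,
\begin{equation}\label{HJ}
\big|\Psi^n_x-(w+\Lambda s^2)(U^n)\big|\le\frac\rho2+q_n(t),\qquad
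\big|\Psi^n_t+f(U^n)\big|\le q_n(t).
\end{equation}
Here $q_n=C(d_n^{1/2}+d_n)\to0$ in $L^1(0,1)$, with $C$ independent of $n$.

The function $\ell_n$ is Lipschitz. Wherever it is differentiable,
$\ell_n'(t)=\Psi^n_t(x_0,t)$ for any minimum point $x_0$. At this point $\Psi^n_x=0$. If
$q_n(t)\le\rho/2$, then \eqref{HJ} and \eqref{impl} give
$\ell_n'(t)\ge-(m+\delta)-q_n(t)$. If $q_n(t)>\rho/2$, we simply use
$\ell_n'(t)\ge-M-q_n(t)$. In both cases
$$\ell_n'(t)\ge-(m+\delta)-\Big(1+\frac{2(M+|m|)}{\rho}\Big)q_n(t).$$
Since $\ell_n(0)\to0$, we can integrate and let $n\to\infty$ to obtain
$$\varphi(x,t)+\frac{\rho x^2}{4N}\ge-(m+\delta)t\qquad\text{for }|x|\le N.$$
Now let $N\to\infty$ and then $\delta\to0$.
\end{proof}

Next take a smooth compactly supported $\chi\ge0$ with $\int\chi=1$. Along a suitable
sequence $N\to\infty$, the limit
$$\EE g=\lim\frac2N\int_0^1\!\!\int_\R(1-t)\chi\Big(\frac xN\Big)\wl g\,dxdt$$
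exists for every continuous $g$. It defines a probability measure on $K'\cap\{s=0\}$.

\begin{Lem}[Virial identity]\label{lemvir}
We have
\begin{equation}\label{vir}
\EE v=1,\qquad\EE\Big(\frac{u^2}{2}+Q\Big)=a,\qquad
0\le\EE u^2-\EE B\le\sup X^2 .
\end{equation}
\end{Lem}

\begin{proof}
The first two identities follow from \eqref{pot}, since $X$ and $Z$ are bounded. The
functions $X^n=\int_0^x(v^n(y,0)-1)\,dy+\int_0^tu^n\,d\tau$ satisfy $X^n_x=v^n-1$ and
$X^n_t=u^n$. They converge locally uniformly to $X$. Multiplying the momentum equation by
$X^n$, and dropping the index on $U^n$, we get
$$(uX^n)_t+\Big(\big(p-1-\ep_n\mu\tfrac{u_x}{v}\big)X^n\Big)_x
=u^2+(p-1)(v-1)-\ep_n\mu\frac{(v-1)u_x}{v}.$$
We test with $\frac2N(1-t)\chi(x/N)$ and let $n\to\infty$. Since $X(\cdot,0)=0$ and
$2\wl uX=(X^2)_t$, the result is
$$\frac1N\int_\R\chi\Big(\frac xN\Big)X(x,1)^2dx+O\Big(\frac1N\Big)
=\frac2N\int_0^1\!\!\int_\R(1-t)\chi\Big(\frac xN\Big)\wl{u^2-B}\,dxdt .$$
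Letting $N\to\infty$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{vir}, $a\ge0$. We first check that $a$ is small. In case (a) this follows from
\eqref{as}. In case (b), \eqref{PQB} and \eqref{vir} give $\EE Q\le\EE B\le\EE u^2$, so
$$a\le\tfrac32\EE u^2\le\tfrac32\delta_0^2\gamma\big(1+(\gamma-1)a\big).$$
Thus $a\le C(\gamma)\delta_0$ in both cases, once $\delta_0$ is small. In particular we
may assume $a\le a_0$.

Let $k$ be given by Lemma \ref{lemA}, and put $m=ka+C_0a^2$. Consider the pair
$$w=cu-\gamma(v-1)+k(\eta-a),\qquad f=c(p-1)+\gamma u+k(p-1)u .$$
On $s=0$, with $y=u/c$, we have $w=G-ka$ and $f=cF$. By \eqref{as} and Lemma \ref{lemA},
$f\le cm$ at the states of $K'$ where $s=0$ and $w\le0$. Lemma \ref{lemmin} gives
$Y+cX+\frac kcZ\le mt$. Our hypotheses are invariant under the reflection
$(x,u)\mapsto(-x,-u)$, so also $Y-cX-\frac kcZ\le mt$. Adding the two inequalities, we
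find $Y\le mt$.

Next consider $w=c(v-1)-u$ and $f=-(p-1)-cu$. If $s=0$ and $w\le0$, then
$f\le-P(v)\le0$. Lemma \ref{lemmin} and the reflection give $Y\pm cX\ge0$. Altogether,
\begin{equation}\label{XY}
c|X|\le Y\le mt .
\end{equation}

Since $\int_0^12(1-t)Y_t\,dt=2\int_0^1Y\,dt\le m$ and $\EE v=1$, we get
$\EE P=\EE(p-1)\le m$. Now \eqref{vir}, \eqref{PQB} and \eqref{XY} yield
$$a\le\EE\Big(\frac B2+Q\Big)+\frac12\sup X^2\le\frac{3m+m^2}{2\gamma}
\le\frac{3k}{2\gamma}\,a+C(\gamma)a^2 .$$
Because $3k<2\gamma$ and $0\le a\le C(\gamma)\delta_0$, this forces $a=0$ when $\delta_0$
is small in terms of $\gamma$.
\end{proof}

It remains to find, in a solution that does not decay, boxes to which Proposition
\ref{prop} applies.

\begin{proof}[Proof of Theorem \ref{thm1}]
By reflection it suffices to work at $+\infty$. Write $\HH=\HH(U|U_+)$.

\emph{Step 1: a persistent entropy deficit.} We test \eqref{NS}, \eqref{ent} and
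\eqref{rel} with a cutoff that equals $1$ on an interval $I$ and vanishes at distance $1$
from it. By Lemma \ref{lemD}, for $0\le t\le t'\le T$,
\begin{equation}\label{slow}
\Big|\int_I\big(W(t')-W(t)\big)\Big|\le C_T,\qquad
\int_I\big(s(t)-s(t')\big)\le C_T,\qquad
\int_I\big(\HH(t')-\HH(t)\big)\le C_T,
\end{equation}
where $C_T$ does not depend on $I$.

Suppose that \eqref{decay} fails. Then there are $\delta>0$, $\tau_j\to\infty$ and
$L_j\ge j(1+C_{\tau_j})$ such that
$\frac1{L_j}\int_0^{L_j}\HH(x,\tau_j)\,dx\ge e_+\delta$. Define $\M$ by \eqref{defM} with
these $L_j$. For functions of $(x,t)$ put
$$\M_Tg=\M\Big(\frac2T\int_{T/2}^Tg(\cdot,t)\,dt\Big).$$
From \eqref{slow} and \eqref{mean} we get $\M_T\HH\ge e_+\delta$ and $\M_TW=W_+$. By
\eqref{defH}, this means that
\begin{equation}\label{deficit}
\M_T(s_+-s)\ge\delta\qquad\text{for all }T>0 .
\end{equation}

\emph{Step 2: the entropy becomes locally constant.} By Lemma \ref{lemD}, the
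nondecreasing function $T\mapsto\M\int_0^T|U_x|^2dt$ is bounded. Hence
$$\omega(t_0):=\sup_{T>t_0}\M\int_{t_0}^T|U_x|^2dt\longrightarrow0\qquad
\text{as }t_0\to\infty .$$
Let $T=h^2\ge2t_0$ and $g_h=A_hs(\cdot,t_0)$. For $t\in[T/2,T]$ we have
$|s-A_hs|\le hA_h|s_x|$. In addition, \eqref{ent} gives
$$|A_hs(x,t)-g_h(x)|\le\frac Ch\int_{t_0}^T\big(|U_x(x,\tau)|+|U_x(x+h,\tau)|\big)d\tau
+C\int_{t_0}^TA_h|U_x|^2(x,\tau)\,d\tau .$$
We apply $\M_T$ and the Cauchy-Schwarz inequality. Since $h=\sqrt T$, we obtain
\begin{equation}\label{frozen}
\M_T|s-g_h|\le C\big(\omega(t_0)^{1/2}+\omega(t_0)\big),
\end{equation}
with $C$ independent of $t_0$ and $h$.

\emph{Step 3: choice of the boxes.} For $n\in\mathbb N$ and $L\ge1$, let
$b=b_1+b_2+b_3+b_4$, where
\begin{align*}
b_1(x,t)&=\frac1L\int_{-nL}^{nL}\int_t^{t+L}|U_x(x+y,\tau)|^2\,d\tau dy,\\
b_2(x,t)&=\frac1L\int_{-nL}^{nL}|s(x+y,t)-s(x,t)|\,dy,\\
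b_3(x,t)&=\frac1L\sup_{|y|\le nL}\Big|\int_x^{x+y}\big(W(z,t)-W_+\big)dz\Big|,\\
b_4(x,t)&=\max\{\sigma_+-A_Ls(x,t),\,0\}.
\end{align*}
Clearly $\M_Tb_1\le2n\,\omega(t_0)$. By the triangle inequality,
$$\M_Tb_2\le4n\,\M_T|s-g_h|+2n\sup_y\M|g_h(\cdot+y)-g_h| .$$
In the last term we have exchanged $\M$ with the $y$-integral. This is allowed because
$g_h$ is Lipschitz, so the Riemann sums converge uniformly in $x$. Finally, \eqref{slow}
gives, for $t\le T$,
$$b_3\le\frac{C_T+C\sqrt L}{L}+\frac1L\int_{-nL}^{nL}|A_{\sqrt L}W_0-W_+|(x+y)\,dy,
\qquad b_4\le\frac{C_T}{L}+|A_Ls_0-\sigma_+| .$$
So \eqref{mean} implies that $\M_T(b_3+b_4)\to0$ as $L\to\infty$, for fixed $n$ and $T$.

Given $n$, we choose first $t_0\ge t_*$, then $h$, and then $L\ge n$, each sufficiently
large. By \eqref{frozen}, Lemma \ref{lemM} and the bounds above, we can achieve
$\M_Tb\le n^{-2}$. Then \eqref{deficit} gives $\M_T(s_+-s-nb)\ge\delta-\frac1n$. Hence for
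large $n$ there are $t_n\in[T/2,T]$ and $x_n\ge x_*(T+L)+nL$ with
$(s_+-s-nb)(x_n,t_n)\ge\delta/2$. As $s$ is bounded and $b\ge0$, it follows that
\begin{equation}\label{good}
s(x_n,t_n)\le s_+-\frac\delta2,\qquad b(x_n,t_n)\le\frac Cn .
\end{equation}

\emph{Step 4: conclusion.} The functions $U^n(x,t)=U(x_n+Lx,t_n+Lt)$ solve \eqref{NS} with
$\ep_n=1/L\to0$. Along a subsequence, $s(x_n,t_n)\to s_*\le s_+-\delta/2$. We apply
Proposition \ref{prop} with $\bar U=U_+$. The bound on $b_1$ in \eqref{good} gives (i), and
the bounds on $b_2$ and $b_3$ give (ii). The bounds on $b_2$ and $b_4$ give
$s_*\ge\sigma_+$. Since the boxes lie in the far field, (iii) follows from $(H_+)$. We
conclude that $s_*=s_+$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\delta\in(0,1)$. For $|x|\ge\lambda\delta$ let
$\hat U(x,t)=U^r\big(\frac{x}{t+\delta}\big)$. In the strip $|x|\le\lambda\delta$, let
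$\hat p$ and $\hat u$ be the pressure and velocity of the contact discontinuity, and let
$\hat\theta(x)$ interpolate linearly between its two temperatures. Then $\hat U$ is a
Lipschitz solution of \eqref{Euler} with $\hat u_x\ge0$. Its values lie in a compact set
that does not depend on $\delta$. So there is $S$, independent of $\delta$, with
$|(p-\hat p)(u-\hat u)|\le S\,\HH(U|\hat U)$ for $U\in K$.

By Theorem \ref{thm1} we can choose $t_0$ such that the upper mean of
$|U(\cdot,t_0)-U_\pm|^2$ on each half-line is at most $\delta$. The function
$U^T(x,t)=U(Tx,t_0+Tt)$ solves \eqref{NS} with $\ep=1/T$. By Lemma \ref{lemD},
$\ep|U^T_x|\to0$ in $L^2_{loc}(\R\times[0,1])$ as $T\to\infty$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,N+S]$ and to $0$ on
$[N+S+1,\infty)$. We test \eqref{rel} with $\chi(|x|+St)$. The inviscid flux is absorbed by
the time derivative of the cutoff, and the viscous terms tend to zero. Hence
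$$\limsup_{T\to\infty}\int_{|x|\le N}\HH(U^T|\hat U)(x,1)\,dx
\le\limsup_{T\to\infty}\int_{|x|\le N+S+1}\HH(U^T|\hat U)(x,0)\,dx\le C_N\delta .$$
In the last step we used that $\hat U(x,0)=U_\pm$ for $\pm x\ge C\delta$. Moreover,
$\int_\R|\hat U(x,1)-U^r(x)|^2dx\le C\delta$. Since $T/(T+t_0)\to1$, and dilations act
continuously on $U^r$ in $L^2_{loc}$, the upper limit in \eqref{riem} is at most
$C_N\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

For the last theorem we use a blow-up at almost every point, as in Vasseur \cite{Vas} and
Talamini \cite{Tal}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $s_\infty$ be the limit of $s^\ep$. By Lemma \ref{lemD}, along a subsequence the
measures $\ep|U^\ep_x|^2dxdt$ converge weakly to a locally finite measure $\varpi$, and
$W^\ep$ converges weakly-$*$ to some $W$. Let $U$ be the state associated with $W$. By
convexity it takes values in a compact subset of $\mathcal O$, and its temperature is at
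least $\min_K\theta$.

Let $V^\ep(x,t)$ be $\int_0^xW^\ep(y,0)\,dy$ minus the time integral over $[0,t]$ of the
full flux of \eqref{NS} at $x$. Then $V^\ep_x=W^\ep$. As in the proof of Lemma
\ref{lemmin}, a subsequence of $V^\ep$ converges locally uniformly to a Lipschitz function
$V$ with $V_x=W$. Almost every point $z_0=(x_0,t_0)\in\R\times(0,T)$ has the following three
properties: $V$ is differentiable at $z_0$ with $V_x(z_0)=W(z_0)$; $z_0$ is a Lebesgue
point of $s_\infty$; and the $\varpi$-measure of the disc of radius $r$ about $z_0$ is
$O(r^2)$.

Fix such a point. For each $n$ choose $r>0$ so small that the rectangle
$\Omega=[x_0-nr,x_0+nr]\times[t_0,t_0+2r]$ lies in $\R\times(0,T)$ and
$$\frac{\varpi(\Omega)}{r}+\frac1{r^2}\iint_\Omega|s_\infty-s_\infty(z_0)|
+\frac1r\sup_\Omega\big|V(x,t)-V(x_0,t)-W(z_0)(x-x_0)\big|<\frac1n .$$
For some $\ep\le r/n$ in our sequence, the same inequality holds with
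$\ep|U^\ep_x|^2dxdt$, $s^\ep$ and $V^\ep$ in place of $\varpi$, $s_\infty$ and $V$, the
constants $s_\infty(z_0)$ and $W(z_0)$ being kept. By Fubini's theorem there is
$t_n\in[t_0,t_0+r]$ with
$$\frac1r\int_{|x-x_0|\le nr}|s^\ep(x,t_n)-s_\infty(z_0)|\,dx<\frac1n .$$
The functions $U^n(x,t)=U^\ep(x_0+rx,t_n+rt)$ solve \eqref{NS} with $\ep_n=\ep/r$. They
satisfy (i), (ii) and (iii)(b) of Proposition \ref{prop} with $\bar U=U(z_0)$ and
$s_*=s_\infty(z_0)$. Therefore $s_\infty=s(U)$ almost everywhere.

By \eqref{defH}, $\HH(U^\ep|U)$ is an affine function of $(W^\ep,s^\ep)$ with bounded
coefficients, so it now converges weakly to zero. Since it is comparable to $|U^\ep-U|^2$,
we have $U^\ep\to U$ in $L^2_{loc}$. The viscous fluxes tend to zero by Lemma \ref{lemD}.
Passing to the limit in \eqref{NS} and \eqref{ent}, we find that $U$ solves \eqref{Euler}
and that $s_t\ge0$.
\end{proof}

\end{document}
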